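\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Origin of the pseudogap and failure of the Edwards hypothesis
in the SK spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Edwards hypothesis fails in the SK model of $N$
spins, and identify two mechanisms. First, a dynamics which inspects
only $o(N^2)$ linear combinations of the couplings can produce only
metastable states with $O(Nx^2\ln(1/x))$ site energies below $x$. This
is the linear pseudogap seen in simulations, up to a logarithm, and it
applies to any $o(N)$ sweeps of single-spin dynamics. Second, at every
energy with positive quenched complexity, all but an exponentially
small fraction of the metastable states have no pseudogap, and repel
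random single-spin dynamics. Quenching, annealing and tapping miss
these states for an exponentially long time.
\end{abstract}

\maketitle

A tapped sandpile or a quenched spin glass comes to rest in one of
exponentially many metastable states. Edwards proposed that the route
taken can be forgotten: once the energy or volume is specified, all
such states should be equally likely \cite{edwards}. If so, a
non-equilibrium problem reduces to a counting problem.

Eastham, Blythe, Bray and Moore argued that this fails in the
Sherrington-Kirkpatrick (SK) model \cite{eastham}. In their
simulations, as in Parisi's \cite{parisi}, the density $p(\lambda)$ of
site energies after a quench almost vanishes at $\lambda=0$. The
annealed count of metastable states \cite{tanaka,bray} gives instead
$p(0)>0$. They traced the difference to a drift term in a Markov
approximation to the dynamics. Later Fokker-Planck descriptions
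obtained a linear pseudogap, $p(\lambda)\propto\lambda$, with a drift
or correlation diverging as $1/\lambda$ \cite{horner,yan}, but they
too involve uncontrolled assumptions. The classical stability argument
for a pseudogap \cite{palmer,wyart} requires stability against
multi-spin flips, which a quench does not enforce. The static side of
the comparison is also delicate, because a quench ends at energies
where the annealed count is believed to be wrong. Quenched replica
calculations \cite{muller,dechirico} now predict that both the
complexity and $p(0)$ are positive at all energies above the ground
state.

Rigorous work has addressed neighboring questions. The annealed count
has been established \cite{addario,mckenna}, and mean-field equations
have been derived for block-sequential dynamics over a bounded number
of sweeps \cite{dandi}. Huang and Sellke showed that low-degree
algorithms cannot find states with a hard gap in $p(\lambda)$
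\cite{huang}. This forces some spins to be soft, whereas a pseudogap
limits their number. In the binary perceptron, typical solutions are
isolated \cite{kabashima,perkins,abbe,gongli}, and stable or online
algorithms cannot reliably find isolated solutions \cite{ghls,lisch}.
We know of no previous proof of the dynamical pseudogap, or of the
failure of the Edwards hypothesis at fixed energy, in the SK model.

Here we give such proofs, without a Markov approximation, a closure or
replicas. We show that the pseudogap is forced on every procedure that
reads a small part of the information in the couplings. We then show
that typical metastable states have no pseudogap, including at
energies where the annealed count fails. Finally we show that these
states repel the dynamics, which extends the failure of the flat
measure to exponentially long times.

The Hamiltonian is $H=-\sum_{i<j}J_{ij}S_iS_j$, with $S_i=\pm1$ and
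independent centered Gaussian couplings of variance $1/N$. We regard
$J$ as a symmetric matrix with zero diagonal. Flipping spin $i$
changes $H$ by $2\lambda_i$, where $\lambda_i=S_i(JS)_i$ is the site
energy. Let $U(S)$ be the number of unstable spins, those with
$\lambda_i<0$, so that $S$ is metastable when $U(S)=0$. We also write
\[
n(x)=\#\{i:|\lambda_i|\le x\},\quad u(x)=\#\{i:\lambda_i<-x\}.
\]
Hamming distance is denoted by $d$. Throughout, $N$ is large, and $C$
and $c$ are positive absolute constants whose values may change.
``With high probability'' means with probability tending to one as
$N\to\infty$.

The sequential dynamics starts from a uniformly random configuration,
repeatedly picks a random site, and flips it if it is unstable. A
sweep is $N$ such attempts. The greedy dynamics always flips the spin
with the lowest $\lambda_i$. A tap reverses a random set of spins of
prescribed size, at most $N/2$, one at a time in random order.

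To treat these together, call the exact value of one linear
combination of the couplings a \emph{query}. An algorithm may choose
each query using the earlier answers, random numbers independent of
$J$, and unlimited computation.

\emph{Result 1.} Let an algorithm make at most $Q$ queries, where
$Q\ge N$, and output a configuration. Suppose that $0<\eps\le1/2$ and
\begin{equation}
\eps^4N^2>10\,Q\ln(1/\eps).
\label{eq:budget}
\end{equation}
Then, with probability at least $1-e^{-c\eps^2N}$, the output
satisfies
\begin{equation}
n(x)\le C\left[u(x)+Nx^2\ln(1/x)\right]
\label{eq:gap}
\end{equation}
for all $\eps\le x\le1/2$.

For a metastable output $u(x)=0$, so the mean of $p(\lambda)$ over
$[0,x]$ is at most $Cx\ln(1/x)$. If $Q=o(N^2)$ we can let $\eps\to0$
with $N$, and the intercept vanishes. An attempted update needs just
one query, namely $\lambda_i$. Hence (\ref{eq:gap}) holds for all the
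configurations visited in $o(N)$ sweeps, with any update order,
temperature schedule or tapping protocol. For comparison, Horner's
simulations of the quench show the relaxation being cut off after
$\sim N^{0.7}$ sweeps \cite{horner}. We show below that $o(N\ln N)$
greedy flips are also covered.

The flat measure behaves quite differently. Fix any nonrandom set of
energies, which may depend on $N$, and let $\mathcal M$ be the set of
metastable states with $H$ in this window. Put
$r=\lceil K\eps^2N\rceil$, where $K$ is an absolute constant chosen
below.

\emph{Result 2.} For any $s,\delta>0$ there is a $\rho>0$ such that
the following holds for every sufficiently small fixed $\eps$, with
probability at least $1-\delta-o(1)$. If $|\mathcal M|\ge e^{sN}$,
then all but a fraction $e^{-\rho\eps N}$ of the states
$S\in\mathcal M$ satisfy both
\begin{align}
n(\eps)&\ge\rho\eps N, \label{eq:intercept}\\
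U(S')&\ge\rho\eps N\quad\text{whenever } r\le d(S,S')\le8r.
\label{eq:shell}
\end{align}

Since $\rho$ does not depend on $\eps$, Eq.~(\ref{eq:intercept})
expresses a finite intercept. It is incompatible with (\ref{eq:gap})
for small $\eps$. Every metastable state found with $o(N^2)$ queries
therefore belongs, with high probability, to the exceptional fraction.
Equation~(\ref{eq:shell}) lets us go to much longer times. Call a
metastable state $S$ \emph{repelling} if $U(S')\ge24r$ whenever
$r\le d(S,S')\le8r$.

\emph{Result 3.} Fix any couplings and any integer $1\le r\le N/12$.
Consider a single-spin dynamics with a uniformly random start. Suppose
that, given the past and given that a flip occurs, no spin is chosen
with probability above $2/U$. Then the probability of visiting a
repelling state during the first $2^r$ flips is at most $2^{1-r}$.

The condition holds for the sequential dynamics and for taps. It also
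holds for random-site heat-bath or Metropolis updates with any
temperature schedule, since they accept the flip of an unstable spin
with probability at least $1/2$.

The allowance of $2^r$ flips is enough to complete exponentially many
quenches. Angel \emph{et al.}\ \cite{angel} proved that, for
independent couplings on the complete graph which are bounded by $1$
and have densities at most $\phi$, with high probability every
energy-lowering sequence of flips has length $O(\phi^5N^{16})$. This
applies here with $\phi=O(\ln N)$, after conditioning on the likely
event $\max|J_{ij}|\le N^{-1/2}\ln N$ and rescaling.

For small $\eps$ we have $\rho\eps N\ge24r$, so states obeying
(\ref{eq:shell}) are repelling. Let $\Sigma_{edw}=N^{-1}\ln|\mathcal
M|$, and let $\Sigma_{dyn}$ be the corresponding entropy of the
non-repelling states in $\mathcal M$, to which the dynamics is
confined. With probability at least $1-\delta-o(1)$,
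\begin{equation}
\Sigma_{dyn}\le\Sigma_{edw}-\rho\eps
\quad\text{if }\Sigma_{edw}\ge s.
\label{eq:entropy}
\end{equation}
Since $s$ and $\delta$ are arbitrary, the Edwards hypothesis fails in
every energy window with an extensive entropy. No assumption about the
convergence time enters this conclusion.

The proofs use three elementary facts. The first is standard: with
high probability $\|J\|\le3$ and $\max|J_{ij}|\le N^{-1/2}\ln N$. Then
every configuration has $|H|\le3N/2$ and $\sum_i\lambda_i^2\le9N$.

Second, for given $\eta\in[1/N,1/4]$, with high probability every
configuration and every interval $I$ of length $\eta$ satisfy
\begin{equation}
\#\{i:\lambda_i\in I\}\le4N/\ln(1/\eta).
\label{eq:crude}
\end{equation}
Indeed, for fixed $S$ the covariance of the site energies is
$(1-2/N)\delta_{ij}+1/N$, whose eigenvalues exceed $1/2$. Any $m$ of
them therefore lie in a given interval of length $2\eta$ with
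probability at most $(2\eta)^m\le\eta^{m/2}$. There are at most $4^N$
choices of $S$ and of the sites, and $O(N^{3/2})$ such intervals
suffice to contain every $I$ that meets $[-3\sqrt N,3\sqrt N]$. A
union bound gives (\ref{eq:crude}).

Third, for $a\le1/4$, the number of configurations within Euclidean
distance $a\sqrt N$ of a subspace of dimension $L$ is at most
\begin{equation}
\exp\left[C(L+a^2N)\ln(1/a)\right].
\label{eq:cover}
\end{equation}
To see this, take an $a\sqrt N$-net of the ball of radius $\sqrt N$ in
the subspace, with at most $(3/a)^L$ points. Each configuration in
question is within $2a\sqrt N$ of a net point, and so differs from its
sign vector at no more than $4a^2N$ sites.

We now turn to the origin of the pseudogap. The idea is that an
algorithm learns the site energies of its output gradually, so there
is a moment at which it first knows a few of them to accuracy $x$. The
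configurations known this well have an entropy of only
$O(Nx^2\ln(1/x))$. Almost all their site energies are still uncertain
by at least $x$, so placing $n$ of them near zero, with none on the
unstable side, costs a probability $e^{-cn}$. The entropy must pay for
this cost.

To prove Result 1, fix the algorithm's random numbers. Let $G$ be $J$
with independent centered Gaussian diagonal entries of variance $2/N$
added. Then $g=\sqrt{N/2}\,G$ is a standard Gaussian vector in the
space of symmetric matrices with the trace inner product, and
\[
y\cdot GS=\langle g,b(y,S)\rangle,\qquad
b(y,S)=\frac{yS^T+Sy^T}{\sqrt{2N}}.
\]
Append $N$ queries which reveal $GS$ for the output $S$, making at
most $2Q$ in all. Let $V_t$ be the span of the first $t$ queries.
Given their answers, the component of $g$ orthogonal to $V_t$ is still
standard Gaussian. This follows by induction on $t$, and is the
conditioning device used in Refs.~\cite{bolthausen,simchowitz}. For
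any fixed $S$, the conditional covariance $\Gamma_t(S)$ of $GS$ is
thus given by
\begin{equation}
y\cdot\Gamma_t(S)\,y=\operatorname{dist}\bigl(b(y,S),V_t\bigr)^2.
\label{eq:cov}
\end{equation}

Fix $x\in[\eps,1/16]$ and put $k=\lceil x^2N\rceil$.
Condition (\ref{eq:budget}) also holds with $x$ in place of $\eps$,
and it implies $x^2N\ge\sqrt N$ and $2Q\le N^2$. Let $\mathcal E_t$ be
the set of $S$ for which $\Gamma_t(S)$ has exactly $k$ eigenvalues in
$[0,x^2]$. This set is determined by the first $t$ answers. Initially
there are no such eigenvalues, and at the end the output has $N$. A
query changes $\Gamma_t(S)$ by a matrix of rank at most one, so by
interlacing it adds at most one such eigenvalue. Hence the output lies
in $\mathcal E_t$ for some $t$.

We claim that all of $\mathcal E_t$ lies within distance $4x\sqrt N$
of a single subspace of dimension at most $L=\lfloor k/2\rfloor$.
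Otherwise we could choose $S^1,\dots,S^L\in\mathcal E_t$, each further
than $4x\sqrt N$ from the span of its predecessors. For each $S^l$,
choose $k-L$ orthonormal vectors $y$ in its low-variance eigenspace
which are orthogonal to all of $S^1,\dots,S^L$. This gives
$m=L(k-L)\ge k^2/5$ vectors $b(y,S^l)$, with inner products
\[
\langle b(y,S^l),b(y',S^{l'})\rangle=(y\cdot y')(S^l\cdot S^{l'})/N.
\]
They have the same Gram matrix as the unit vectors $y\otimes
S^l/\sqrt N$. When they are ordered by $l$, each is therefore at least
$4x$ from the span of the earlier ones, and the parallelepiped they
span has volume at least $(4x)^m$.

Now contract $V_t$ by a factor $x$, leaving its orthogonal complement
fixed. This multiplies the volume by at least $x^{2Q}$. By
(\ref{eq:cov}) each of our vectors is within $x$ of $V_t$, so its
image has length at most $\sqrt2\,x$. Thus
\[
x^{2Q}(4x)^m\le(\sqrt2\,x)^m .
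\]
Since $4/\sqrt2>e$, this gives $k^2/5\le2Q\ln(1/x)$, contradicting
(\ref{eq:budget}). The claim follows, and (\ref{eq:cover}) yields
\begin{equation}
\ln|\mathcal E_t|\le CNx^2\ln(1/x).
\label{eq:few}
\end{equation}

To quantify the cost of soft spins we use the function
\[
\chi(z)=\one_{|z|\le2}-\alpha^{-1}\one_{z<-2}-\theta e^{-|z|},
\qquad\theta=\frac1{12e}.
\]
For a small enough constant $\alpha\in(0,1)$ and a standard Gaussian
$\xi$,
\begin{equation}
\E\,e^{\alpha\chi(h+\xi)}\le1\quad\text{for every real }h.
\label{eq:test}
\end{equation}
Indeed, $e^{\alpha\chi(z)}-1$ is at most $2\alpha$ for $|z|\le2$, at
most $-1/2$ for $z<-2$, and at most $-\alpha\theta e^{-z}/2$ for
$z>2$. As $h\to\infty$ the contribution of the first region has
Gaussian decay, while that of the third decays only as $e^{-h}$. The
third therefore outweighs the first for $h\ge h_0$, with $h_0$
independent of $\alpha$. For $h<h_0$ the second outweighs the first,
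provided $4\alpha\le\Prob(\xi<-2-h_0)$.

Condition on the first $t$ answers and fix $S\in\mathcal E_t$. The
vector $X_i=S_i(GS)_i/x$ is Gaussian, and all but $k$ eigenvalues of
its covariance exceed one. Add to it an independent standard Gaussian
vector $Y$ supported on the remaining $k$-dimensional eigenspace. The
covariance of $X+Y$ is at least the identity, so $X+Y$ has the law of
a sum of two independent vectors, one of them standard Gaussian.
Applying (\ref{eq:test}) to each coordinate gives
\begin{equation}
\Prob\Bigl(\sum_i\chi(X_i+Y_i)\ge z\Bigr)\le e^{-\alpha z}.
\label{eq:tail}
\end{equation}

By Markov's inequality $|Y|^2\le2k$ with probability at least $1/2$,
independently of $X$. If in addition $\max|G_{ii}|\le x/2$, then
$|X_i+Y_i-\lambda_i/x|\le1$ at all but $8k$ sites. The sum in
(\ref{eq:tail}) is then at least $\Phi(S)-Ck$, where
\[
\Phi(S)=n(x)-\alpha^{-1}u(x)-\tfrac1{12}\sum_ie^{-|\lambda_i|/x}.
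\]
So the conditional probability that $\Phi(S)\ge z+Ck$ and
$\max|G_{ii}|\le x/2$ is at most $2e^{-\alpha z}$. The diagonal
condition fails with overall probability at most $2Ne^{-x^2N/16}$. We
take $z$ to be a large multiple of $Nx^2\ln(1/x)$, and sum over
$S\in\mathcal E_t$ using (\ref{eq:few}), over $t$, and over the scales
$x=2^j\eps\le1/16$. With probability at least $1-e^{-c\eps^2N}$, the
output obeys
\begin{equation}
\Phi(S)\le CNx^2\ln(1/x)
\label{eq:phi}
\end{equation}
at all these scales.

It remains to absorb the last term of $\Phi$. Put
$F(x)=u(x)+Nx^2\ln(2+1/x)$, so that $F(\kappa x)\le\kappa^2F(x)$ for
$\kappa\ge1$. Let $\Lambda$ be the supremum of $n(x)/F(x)$ over
$x=2^j\eps$, $j\ge0$, which is finite. At each such scale
\[
\sum_ie^{-|\lambda_i|/x}\le n(x)+\sum_{j\ge1}e^{-2^{j-1}}n(2^jx)
\le6\Lambda F(x).
\]
Thus (\ref{eq:phi}) gives $n(x)/F(x)\le C+\Lambda/2$ for $x\le1/16$,
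and the same bound is trivial for $x>1/16$. Hence $\Lambda\le2C$.
Rounding a general $x$ up to the next scale gives (\ref{eq:gap}), and
proves Result 1.

The greedy dynamics appears to need $N$ queries per flip, but it can
be run with fewer. Divide it into blocks of $m=\lceil N^{1/4}\rceil$
flips. Within a block, the site energy of an unflipped spin moves by
at most $\eta=2mN^{-1/2}\ln N$. At the start of the block query all
the site energies, and let $\lambda_*$ be the $m$th lowest. Before
each flip, one of the $m$ lowest spins is still unflipped, so the
minimum is at most $\lambda_*+\eta$. Spins which start above
$\lambda_*+2\eta$ can therefore be ignored throughout the block. By
(\ref{eq:crude}) only $CN/\ln N$ spins remain to be queried at each
step. With high probability, then, $M$ greedy flips need at most
$N+CMN/\ln N$ queries, which is $o(N^2)$ if $M=o(N\ln N)$.

Both dynamics open the pseudogap well within these budgets. While
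$u(\eps)>0$, each greedy flip lowers $H$ by at least $2\eps$, and this
can happen at most $3N/(2\eps)$ times. While $u(\eps)>\eps^2N$, each
sequential attempt does so with probability at least $\eps^2$. That
stage is thus over within $3N/\eps^3$ attempts, with high probability.
Condition (\ref{eq:budget}) is met by $\eps=(\ln N)^{-1/6}$ in the
greedy case and by $\eps=N^{-1/8}$ in the sequential one. At the end
of the stage, with high probability, $n(x)\le CNx^2\ln(1/x)$ for all
$x\in[\eps,1/2]$.

We next prove Result 2. Reversing $\sim\eps^2N$ spins shifts the other
site energies by $\sim\eps$, and so should destabilize $\sim\eps N$
spins if $p(0)>0$. This far exceeds the entropy
$\sim\eps^2\ln(1/\eps)N$ of the reversed set. The same comparison
explains isolation in the perceptron \cite{perkins,abbe,gongli}, but
those proofs rely on independent constraints. In the SK model each
coupling enters two site energies. We get around this by varying a
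combination of couplings which affects just two sites.

Let $\mathcal A$ be the family of sets of sites $A$ with
$r\le|A|\le8r$, so that $\ln|\mathcal A|\le CN\eps^2\ln(1/\eps)$.
Reversing $A$ shifts the energy of a site $j\notin A$ by
\[
\Delta_j=-2S_j\sum_{l\in A}J_{jl}S_l .
\]
We first show that many of these shifts are negative. There are
absolute constants $K$ and $\gamma>0$ such that, for small $\eps$ and
with high probability, every metastable $S$ and every $A\in\mathcal A$
have at least $3\gamma N$ sites with $\Delta_j\le-2\eps$.

For fixed $S$ and $A$, the quantities $\mu_j=\lambda_j+\Delta_j/2$,
$j\notin A$, are the site energies of the system with $A$ removed.
They are independent of the shifts. If $S$ is metastable and
$\|J\|\le3$, the negative part of $\mu$ has Euclidean norm
$|\mu_-|\le|\Delta|/2\le3\sqrt{|A|}\le\sqrt N/4$. On the other hand,
$\E|\mu_-|^2\ge N/4$ and the covariance of $\mu$ has norm at most $2$.
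Gaussian concentration gives $\Prob(|\mu_-|\le\sqrt N/4)\le e^{-c_0N}$,
with $c_0$ absolute. The shifts are independent, with variance at
least $4K\eps^2$, so each exceeds $-2\eps$ with probability at most
$1/2+K^{-1/2}$. Choose $K$ large, $\gamma$ small, and then $\eps$
small. The probability that fewer than $3\gamma N$ shifts are at most
$-2\eps$ is then below $2^{-N}e^{c_0N/3}$. Multiplying the two
probabilities and summing over the $2^N|\mathcal A|$ choices proves
the assertion.

Put $B=6/\sqrt\gamma$. Call a pair of sites $i,j\notin A$
\emph{suitable} for $(S,A)$ if
\begin{equation}
\eps\le\lambda_i+\lambda_j\le B,\qquad\Delta_i+\Delta_j\le-4\eps.
\label{eq:suitable}
\end{equation}
At most $\gamma N$ sites have $\lambda_j>B/2$. By (\ref{eq:crude}), at
most $\gamma N$ have $0\le\lambda_j\le\eps$ when $\eps$ is small.
Hence, with high probability, a fraction at least $\gamma^2/2$ of all
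pairs is suitable for every $(S,A)\in\mathcal M\times\mathcal A$.

Call a site $j\notin A$ \emph{fragile} if $\lambda_j\le\eps$ and
$\Delta_j<-\eps$, and let $D(S,A)$ be the number of fragile sites.
Both (\ref{eq:intercept}) and (\ref{eq:shell}) hold for $S$ if
$D(S,A)\ge\rho\eps N$ for every $A\in\mathcal A$. To count the
exceptions we give $\mathcal M\times\mathcal A$ the measure
\[
\nu(S,A)=e^{-D(S,A)}/Z,\qquad Z=\sum_{S,A}e^{-D(S,A)},
\]
and write $\nu(\cdot)$ also for averages in it.

The key is a two-site estimate. Given $s$ and $\delta'>0$, there is a
$c'>0$, independent of the small parameter $\eps$, with the following
property. For fixed $i\ne j$ and $\tau=\pm1$, the three inequalities
\begin{equation}
\begin{gathered}
Z\ge e^{sN/2},\qquad\nu(i\text{ or }j\text{ fragile})<c'\eps,\\
\nu(i,j\text{ suitable},\ S_iS_j=\tau)\ge\gamma^2/8
\end{gathered}
\label{eq:twosite}
\end{equation}
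hold together with probability at most $\delta'+o(1)$. This plays the
role of the estimates for adding one constraint to a perceptron
\cite{talagrand,bnsx}.

To prove it take $(i,j)=(1,2)$. Condition on $J_{12}$, on the
couplings among the other sites, and on $J_{1l}+\tau J_{2l}$ for
$l\ge3$. The remaining randomness is the standard Gaussian vector
$\zeta_l=\sqrt{N/2}\,(J_{1l}-\tau J_{2l})$, $l\ge3$. Consider any
configuration with $S_1S_2=\tau$, and any $A\in\mathcal A$ avoiding
sites $1$ and $2$. The conditioning fixes $H$, all $\lambda_l$ and
$\Delta_l$ with $l\ge3$, and both sums in (\ref{eq:suitable}). Only
the differences vary:
\[
\lambda_1-\lambda_2=\sqrt2\,\zeta\cdot v,\qquad
\Delta_1-\Delta_2=-2\sqrt2\,\zeta\cdot w .
\]
Here $v_l=S_1S_l/\sqrt N$, and $w$ equals $v$ on $A$ and zero
elsewhere.

Let $\Omega$ consist of those $(S,A)$ for which, in addition, $H$ is
in the window, all spins $l\ge3$ are stable, and (\ref{eq:suitable})
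holds. Weight each by $e^{-D'}$, where $D'$ counts the fragile sites
$l\ge3$. Let $Z'$ be the total weight and $\pi$ the normalized
measure. None of $\Omega$, $Z'$ and $\pi$ depends on $\zeta$. The
event (\ref{eq:twosite}) implies $Z'\ge\gamma^2Z/8$, so we may assume
that $Z'\ge\gamma^2e^{sN/2}/8$.

Let $\varphi$ be the tent function of height one supported on
$[0,\eps]$. Let $\psi$ equal one below $-\eps$, vanish above $\eps$,
and be linear in between. On $\Omega$ define
\[
f=\varphi(\lambda_1)\,\psi(\Delta_1-\Delta_2)
+\varphi(\lambda_2)\,[1-\psi(\Delta_1-\Delta_2)].
\]
If $f>0$, then (\ref{eq:suitable}) shows that spins $1$ and $2$ are
both stable and that one of them is fragile. Since $f\le1$ and
$D\le D'+2$,
\begin{equation}
\nu(1\text{ or }2\text{ fragile})\ge e^{-2}(Z'/Z)\,\pi(f).
\label{eq:transfer}
\end{equation}
We therefore need a lower bound of order $\eps$ on $\pi(f)$.

The states in $\Omega$ may overlap strongly, so we separate out their
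common directions. Let $W$ be spanned by the eigenvectors of
$\pi(vv^T+ww^T)$ with eigenvalue above $N^{-1/2}$. The trace is at
most $2$, so $\dim W\le2\sqrt N$. For a unit vector $y$ orthogonal to
$W$ we have $\pi(|y\cdot v|+|y\cdot w|)\le2N^{-1/4}$. Hence $\pi(f)$
is $C\eps^{-1}N^{-1/4}$-Lipschitz in the component of $\zeta$
orthogonal to $W$. Writing $\zeta_W$ for the component in $W$, the
Gaussian Poincar\'e inequality gives
\begin{equation}
\pi(f)-\E[\pi(f)\,|\,\zeta_W]\to0\quad\text{in probability.}
\label{eq:selfav}
\end{equation}

For each $(S,A)$ write $v=v'+v''$, where $v'$ is the projection on
$W+\mathbb Rw$. The values of $S_1$, $A$ and the spins in $A$
determine $w$, and can be chosen in at most $2^{8r+1}|\mathcal A|$
ways. By (\ref{eq:cover}) there is thus an $a>0$, depending only on
$s$, such that at most $e^{sN/4}$ elements of $\Omega$ have $|v''|<a$
when $\eps$ is small. Each has weight at most one, so
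$\pi(|v''|<a)=o(1)$. This is where positive complexity is used.

Given the component of $\zeta$ in $W+\mathbb Rw$, the value of $\psi$
is fixed, while $\zeta\cdot v$ is Gaussian with mean $\zeta\cdot v'$
and standard deviation $|v''|\le1$. Suppose that $|v''|\ge a$ and
$|\zeta\cdot v'|\le R$. Then $\lambda_1$ and $\lambda_2$ each have a
conditional density of at least $c_1=c_1(a,B,R)>0$ on $[0,1]$, and the
conditional mean of $f$ is at least $c_1\eps/2$. It follows that
\[
\E[\pi(f)\,|\,\zeta_W]\ge\tfrac12c_1\eps\,[1-o(1)-P],
\]
where $P=\E[\pi(|\zeta\cdot v'|>R)\,|\,\zeta_W]$ has mean at most
$R^{-2}$. With $R^2=2/\delta'$, we have $P\le1/2$ except with
probability $\delta'$. By (\ref{eq:selfav}), $\pi(f)\ge c_1\eps/5$
except with probability $\delta'+o(1)$. Equation (\ref{eq:transfer})
now gives the two-site estimate, with $c'=c_1\gamma^2/(40e^2)$.

To finish, take $\delta'=\delta\gamma^2/16$. By Markov's inequality,
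with probability at least $1-\delta-o(1)$ the fraction of pairs for
which (\ref{eq:twosite}) occurs, for either $\tau$, is at most
$\gamma^2/8$. The mean over pairs of $\nu(i,j\text{ suitable})$ is at
least $\gamma^2/2$. This probability is therefore at least
$\gamma^2/4$ for a fraction at least $\gamma^2/4$ of the pairs, and
each of these satisfies the last inequality in (\ref{eq:twosite}) for
some $\tau$. If $Z\ge e^{sN/2}$, a fraction at least $\gamma^2/8$ of
the pairs must then have $\nu(i\text{ or }j\text{ fragile})\ge
c'\eps$. Averaging over pairs gives $\nu(D)\ge4\rho\eps N$, with
$\rho=c'\gamma^2/64$.

By Jensen's inequality, $|\mathcal M||\mathcal A|=Z\nu(e^D)\ge
Ze^{\nu(D)}$. For $|\mathcal M|\ge e^{sN}$ and small $\eps$ we
conclude that
\[
Z\le\max\bigl(e^{sN/2},|\mathcal M||\mathcal A|e^{-4\rho\eps N}\bigr)
\le|\mathcal M|e^{-2\rho\eps N}.
\]
Each state with $D(S,A)<\rho\eps N$ for some $A$ contributes at least
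$e^{-\rho\eps N}$ to $Z$. There are thus at most $|\mathcal
M|e^{-\rho\eps N}$ such states, which proves Result 2. The argument is
unchanged if states are counted with any nonrandom weight in $[0,1]$
depending only on $H$, such as a Boltzmann factor within the window.

Result 3 has a simple origin. Near a repelling state the unstable
spins greatly outnumber those which lead towards it, so a random flip
usually leads away. To make this precise, choose a maximal set of
repelling states with mutual distances above $8r$, and call them
centers. Every repelling state is within $8r$ of a center. Since it
has $U=0$, it is in fact closer than $r$.

The balls of radius $4r$ about the centers are disjoint. Because
$12r\le N$, the volume of a Hamming ball at least doubles with each
unit of radius up to $4r$. The random start is therefore within $3r$
of a center with probability at most $2^{-r}$. From any other start,
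the dynamics can reach a repelling state only by passing from distance
$3r$ to distance $r$ of some center without reaching distance $4r$.

While $r\le d\le4r$, a flip reduces $d$ with probability at most
$2d/U\le1/3$, and otherwise increases it. Hence $2^{-d}$ is a
supermartingale, and by optional stopping a passage begun at a given
time succeeds with probability at most $2^{-2r}$. At any time at most
one center is at distance $3r$. Summing over the $2^r$ starting times
adds a further $2^{-r}$, which proves Result 3.

To conclude, the dynamics of the SK model samples an exponentially
small part of the metastable states at any energy where these have an
extensive entropy. The pseudogap does not depend on a particular drift
or update rule. It follows from the limited information about the
couplings that the dynamics uses. Typical metastable states have many
more soft spins, and these same spins turn random single-spin dynamics
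away before it can arrive.

Several questions remain. We have bounded $n(x)$ only from above, and
do not know whether the logarithm in (\ref{eq:gap}) can be removed.
Positivity of the complexity, which is the premise of the Edwards
construction, is a hypothesis in (\ref{eq:entropy}). We have also not
proved that a quench halts within $o(N)$ sweeps, or within $o(N\ln N)$
greedy flips. The pseudogap provably opens during the quench, but its
presence in the very last state is conditional on such a bound. For
the sequential dynamics Results 2 and 3 settle the failure of the flat
measure regardless. For the greedy dynamics, which Result 3 does not
cover, it would be enough to prove the convergence in $O(N)$ flips
suggested by Ref.~\cite{eastham}.

\end{document}
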